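\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newcommand{\rk}{\operatorname{rk}}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large \bf The inverse Kazhdan-Lusztig polynomial\\ and the Tutte polynomial of a matroid}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We show that the inverse Kazhdan-Lusztig polynomial $Q_M(t)$ of a matroid of rank $r$ is obtained by factoring $(1+t)^rT_M(\frac1{1+t},-t)$, where $T_M$ is the Tutte polynomial. This gives closed formulas for $Q_M(t)$ and for the inverse $Z$-polynomial $Y_M(t)$ of every matroid, in terms of its cyclic flats. The two polynomials were conjectured to be log-concave, and for $Q_M(t)$ this is now known to fail in general. We prove that both conjectures hold for all sufficiently long uniform subdivisions of any matroid. We also prove that they hold in an initial range of indices, of length proportional to the rank, for all but finitely many matroids of each corank without loops or coloops.

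\noindent \emph{AMS Classification 2020:} 05B35, 05A20, 05C31

\section{Introduction}

Elias, Proudfoot and Wakefield \cite{EPW} attached to each matroid $M$ a Kazhdan-Lusztig polynomial $P_M(t)$. Gao and Xie \cite{GX} inverted it in the incidence algebra of the lattice of flats and obtained the inverse Kazhdan-Lusztig polynomial $Q_M(t)$. They wanted explicit formulas, found one for uniform matroids, and conjectured that $Q_M(t)$ always has nonnegative, log-concave coefficients with no internal zeros. This paper gives a formula for all matroids and uses it to study log-concavity.

We keep the notation of \cite{GX}. Matroids are loopless unless stated otherwise. A matroid $M$ has ground set $E$, lattice of flats $L(M)$ and characteristic polynomial $\chi_M(t)$. For a flat $F$, the localization is $M_F$ and the contraction is $M^F$. We write $n=|E|$, $r=\rk M$, and $c=n-r$ for the corank. The polynomial $Q_M(t)$ equals $1$ in rank zero, and in positive rank it is determined by
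$$\sum_{F\in L(M)}P_{M_F}(t)\,(-1)^{\rk M^F}Q_{M^F}(t)=0.$$
The inverse $Z$-polynomial \cite{FMSV,GRX} is
$$Y_M(t)=\sum_{F\in L(M)}Q_{M_F}(t)\,|\mu(F,E)|\,t^{\rk M^F}.$$
We denote the coefficients of $t^k$ in $Q_M(t)$ and $Y_M(t)$ by $q_k$ and $y_k$.

Nonnegativity of $Q_M(t)$ was proved by Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW}. Log-concavity holds for uniform matroids \cite{GX}, for paving matroids \cite{XZ}, and for some graphs such as fans \cite{GLL}. It fails in general. Building on the counterexamples of Cheng and Liu \cite{CL} for $P_M(t)$, Badalov \cite{Bad} found large subsets of finite projective geometries for which $q_k^2\ge q_{k-1}q_{k+1}$ fails at any prescribed finite set of indices $k\ge2$. He left the index $k=1$ open. Gao, Ruan and Xie \cite[Conjecture 1.5]{GRX} conjectured that $Y_M(t)$ is log-concave as well.

Let $T_M(x,y)$ be the Tutte polynomial, and put
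$$\Phi_M(t)=(1+t)^r\,T_M\Big(\frac1{1+t},-t\Big),\qquad \Psi_M(t)=(1+t)^r\,T_M(1,-t).$$
A flat is \emph{cyclic} if it is a union of circuits. For a polynomial $f$, let $[f]_{>a}$ be the sum of its terms of degree greater than $a$. To each chain $\mathcal C:\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m$ of cyclic flats we attach a polynomial $K_{\mathcal C}$. If $m=0$, then $K_{\mathcal C}=1$. Otherwise, let $\mathcal C'$ be the chain with $F_m$ removed, and set
$$K_{\mathcal C}=-\Big[K_{\mathcal C'}\cdot\Phi_{(M_{F_m})^{F_{m-1}}}\Big]_{>\frac12\rk F_m}.$$

\begin{thm}\label{thm-formula}
For every matroid $M$,
$$Q_M(t)=\sum_{\mathcal C}K_{\mathcal C}(t)\,\Phi_{M^{F_m}}(t),\qquad
Y_M(t)=\sum_{\mathcal C}K_{\mathcal C}(t)\,\Psi_{M^{F_m}}(t),$$
where $\mathcal C$ runs over all chains $\emptyset=F_0\subsetneq\dots\subsetneq F_m$ of cyclic flats with $m\ge0$.
\end{thm}

A uniform matroid has no cyclic flats other than $\emptyset$ and $E$, so in that case $Q_M$ is a truncation of $\Phi_M$. In general we have the following.

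\begin{cor}\label{cor-girth}
\begin{itemize}
\item[(i)] If every circuit of $M$ has at least $g$ elements, then $Q_M\equiv\Phi_M$ and $Y_M\equiv\Psi_M$ modulo $t^{\lceil g/2\rceil}$.
\item[(ii)] Suppose that $M$ has no coloops and is given by its lattice of cyclic flats, with the size and rank of each. Then $Q_M$ and $Y_M$ can be computed with a number of arithmetic operations that is polynomial in $n$ and in the number of cyclic flats.
\end{itemize}
\end{cor}

Formulas for $P_M(t)$ as alternating sums over chains of arbitrary flats are due to Wakefield \cite{Wak} and to Proudfoot, Xu and Young \cite{PXY}. Since $Q_M(t)$ is valuative \cite{AS}, it can also be reduced to Schubert matroids along chains of cyclic flats; see Ferroni and Schr\"oter \cite{FS}. Braden, Ferroni, Matherne and Nepal \cite{BFMN} gave deletion formulas and treated corank two. The new feature of Theorem \ref{thm-formula} is that its building blocks are Tutte polynomials. This brings the positivity properties of $T_M$ to bear on log-concavity.

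\begin{thm}\label{thm-corank}
For every $c\ge1$ there are $\delta>0$ and $r_0$ with the following property. If $M$ has corank $c$, rank $r\ge r_0$ and no coloops, then
$$q_k^2>q_{k-1}q_{k+1}\quad\text{and}\quad y_k^2>y_{k-1}y_{k+1}\qquad\text{for } 1\le k\le\delta r.$$
\end{thm}

In particular, the inequality $q_1^2\ge q_0q_2$ has at most finitely many coloop-free exceptions in each corank. Badalov's examples fail at a fixed index in arbitrarily large rank, so $\delta$ and $r_0$ cannot both be independent of $c$. Our last theorem covers all indices.

\begin{thm}\label{thm-series}
For every $\varepsilon>0$ there is $n_0$ with the following property. If $M$ has $n\ge n_0$ elements and no coloops, and each series class of $M$ has at least $\varepsilon n$ elements, then $Q_M(t)$ and $Y_M(t)$ are log-concave with no internal zeros.
\end{thm}

Coloops leave $Q_M$ unchanged and multiply $Y_M$ by powers of $1+t$. Hence, given any matroid, replacing each element by $\ell$ elements in series produces a matroid that satisfies both conjectures once $\ell$ is large. This applies in particular to the subdivisions of any graph.

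These results fall short of a complete answer. We do not decide $q_1^2\ge q_0q_2$ for all matroids, the log-concavity of $Y_M(t)$ for all matroids, or the log-concavity of $Q_M(t)$ for all graphs.

Section \ref{sec-2} proves Theorem \ref{thm-formula} and Corollary \ref{cor-girth}. Section \ref{sec-3} proves Theorems \ref{thm-corank} and \ref{thm-series}. Section \ref{sec-4} lists the problems that remain.

\section{A factorization of the Tutte polynomial}\label{sec-2}

From now on we write $z=1+t$. Standard facts about $T_M$ can be found in \cite{BO}.

\subsection{Convolution}

Consider functions that assign a polynomial $f_M(t)$ to each matroid $M$. They form a ring under the convolution
$$(f*g)_M=\sum_{F\in L(M)}f_{M_F}\,g_{M^F},$$
and a function with value $1$ on the empty matroid is invertible. The map $f\mapsto\hat f$, where $\hat f_M=(-1)^{\rk M}f_M$, is an automorphism of this ring. Put $\overline f_M(t)=t^{\rk M}f_M(t^{-1})$ and $\eta_M=t^{\rk M}$. The definitions of $P$, $Q$ and $Y$ say that
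\begin{equation}\label{eq-defs}
\overline P=\chi*P,\qquad \hat Q=P^{-1},\qquad \hat Y=\hat Q*\eta^{-1}.
\end{equation}
In positive rank $r$, both $P_M$ and $Q_M$ have degree less than $r/2$. The polynomial $Y_M$ is palindromic of degree $r$. All three polynomials are multiplicative on direct sums, and $P_M=1$ in rank one \cite{EPW,GX,GRX}.

\begin{lem}\label{lem-subset}
Let $w_M=(-t)^{|E|}$. Then $\hat\Phi=w*\chi=\hat\Psi*\eta$, and
\begin{equation}\label{eq-subset}
\hat\Phi_M=\sum_{A\subseteq E}(-z)^{|A|}\,t^{r-\rk A},\qquad
\hat\Psi_M=\sum_{A\text{ spanning}}(-z)^{|A|}.
\end{equation}
If $M$ has no coloops and $D$ is its dual, then also
\begin{equation}\label{eq-dual}
\Phi_M=(-t)^{-c}\sum_{G\in L(D)}z^{\,n-|G|}\,\chi_{D^G}(t).
\end{equation}
\end{lem}

\begin{proof}
The identities \eqref{eq-subset} follow by substitution in
$$T_M(x,y)=\sum_{A\subseteq E}(x-1)^{r-\rk A}(y-1)^{|A|-\rk A}.$$
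Grouping the sets $A$ by their closure gives $\hat\Phi=\hat\Psi*\eta$.

For $F\subseteq E$, the sum $\sum_{A\supseteq F}(-1)^{|A\setminus F|}t^{r-\rk A}$ equals $\chi_{M^F}(t)$ if $F$ is a flat, and is zero otherwise. Hence, for a variable $u$,
\begin{equation}\label{eq-cobound}
\sum_{F\in L(M)}u^{|F|}\chi_{M^F}(t)=\sum_{A\subseteq E}(u-1)^{|A|}\,t^{r-\rk A}.
\end{equation}
The case $u=-t$ is $\hat\Phi=w*\chi$.

Finally, if $B=E\setminus A$, then $r-\rk A=|B|-\rk_DB$. Thus
$$\hat\Phi_M=(-z)^nt^{-c}\sum_{B\subseteq E}(z^{-1}-1)^{|B|}\,t^{c-\rk_DB}.$$
Now apply \eqref{eq-cobound} to $D$ with $u=z^{-1}$.
\end{proof}

\subsection{The factorization}

Define $\Lambda$ by $\hat\Lambda=w*\overline P$, that is,
$$\Lambda_M(t)=(-1)^r\sum_{F\in L(M)}(-t)^{|F|}\,t^{\rk M^F}P_{M^F}(t^{-1}).$$

\begin{prop}\label{prop-factor}
We have $\Phi=\Lambda*Q$ and $\Psi=\Lambda*Y$. If $r>0$, then every term of $\Lambda_M$ has degree greater than $r/2$. If $M$ has a coloop, then $\Lambda_M=0$.
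\end{prop}

\begin{proof}
By Lemma \ref{lem-subset} and \eqref{eq-defs},
$$\hat\Phi=w*\chi=w*\overline P*P^{-1}=\hat\Lambda*\hat Q.$$
Multiplying on the right by $\eta^{-1}$ gives $\hat\Psi=\hat\Lambda*\hat Y$.

In the sum defining $\Lambda_M$, a flat $F\ne E$ contributes only in degrees greater than $|F|+\frac12\rk M^F$, and this number is at least $r/2$. The flat $E$ contributes in degree $n>r/2$.

If $e$ is a coloop, then the flats come in pairs $F$, $F\cup\{e\}$ with $e\notin F$. The two contractions have the same Kazhdan-Lusztig polynomial, so the two summands cancel.
\end{proof}

So $\Phi$ splits into a factor supported above the middle degree and a factor supported below it. Such a splitting is a Birkhoff factorization, and the recursion that solves it below is the usual one; compare \cite{CK}. The point of the weight $w$ is that the upper factor vanishes on every flat that is not cyclic.

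\begin{proof}[Proof of Theorem \ref{thm-formula}]
Let $K=\Lambda^{-1}$. Then $K_M$ is a signed sum, over chains of flats from $\emptyset$ to $E$, of products of the values of $\Lambda$ on consecutive minors. So, for $r>0$, every term of $K_M$ has degree greater than $r/2$. A coloop of $M$ is a coloop of one of the minors in each chain, so $K_M=0$ if $M$ has a coloop. Therefore
\begin{equation}\label{eq-K}
Q_M=\sum_{F\text{ cyclic}}K_{M_F}\,\Phi_{M^F},\qquad Y_M=\sum_{F\text{ cyclic}}K_{M_F}\,\Psi_{M^F}.
\end{equation}
Apply the first identity to $M_G$, where $G$ is a nonempty cyclic flat, and take the terms of degree greater than $\frac12\rk G$. This gives
\begin{equation}\label{eq-Krec}
K_{M_G}=-\sum_{F\subsetneq G,\ F\text{ cyclic}}\Big[K_{M_F}\,\Phi_{(M_G)^F}\Big]_{>\frac12\rk G}.
\end{equation}
By induction, $K_{M_G}$ is the sum of $K_{\mathcal C}$ over the chains $\mathcal C$ that end at $G$. Substituting in \eqref{eq-K} completes the proof.
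\end{proof}

As an example, take the graph made of three triangles with a common edge. It has rank $4$, and $\Phi_M=8+5t-9t^2+\cdots$. In \eqref{eq-K}, each of the three triangles contributes $2t^2+\cdots$, and each of the three cyclic flats of rank $3$ contributes $t^2+\cdots$. The quadratic terms cancel, as they must, and $Q_M=8+5t$.

\begin{proof}[Proof of Corollary \ref{cor-girth}]
A nonempty cyclic flat $F$ has rank at least $g-1$, so $t^{\lceil g/2\rceil}$ divides $K_{M_F}$. Hence (i) follows from \eqref{eq-K}.

For (ii), by \eqref{eq-K} and \eqref{eq-Krec} it suffices to compute $\Phi_N$ and $\Psi_N$ for the minors $N=(M_G)^F$, where $F\subseteq G$ are cyclic flats. The cyclic flats of $N$ form the interval between $F$ and $G$. We use the recursion of Eberhardt \cite{Eb}.

Let $f_N(x)$ count the spanning sets of $N$ by size, and let $g_N(x)$ count its independent flats by size. Given a set $A$, let $H$ be the union of the circuits in its closure. Then $A$ is the union of a spanning subset of the cyclic flat $H$ and an independent flat of $N^H$, and this is a bijective correspondence. If $N$ has $n_N$ elements, it follows that
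$$(1+x)^{n_N}=\sum_{H\text{ cyclic}}f_{N_H}(x)\,g_{N^H}(x),\qquad
\hat\Phi_N=\sum_{H\text{ cyclic}}f_{N_H}(-z)\,t^{\rk N^H}g_{N^H}(-z/t).$$
For nonempty $N$, the terms of $f_N$ have degree at least $\rk N$, and those of $g_N$ have smaller degree. So the first identity determines $f_N$ and $g_N$ from smaller intervals. The second then gives $\Phi_N$, and $\hat\Psi_N=f_N(-z)$. All the polynomials involved have degree at most $n$.
\end{proof}

\section{Special matroids}\label{sec-3}

For a Laurent polynomial $f$, we write $f_k$ for the coefficient of $t^k$.

\subsection{Matroids of fixed corank}

We need two published results. The first is the formula of Kook, Reiner and Stanton \cite{KRS}:
\begin{equation}\label{eq-KRS}
T_M(x,y)=\sum_{F\text{ cyclic}}T_{M_F}(0,y)\,T_{M^F}(x,0).
\end{equation}
The second is due to Ardila, Denham and Huh \cite{ADH}. The coefficients of $T_M(x,0)$, which form the $h$-vector of the broken circuit complex, are log-concave with no internal zeros.

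\begin{lem}\label{lem-tutte}
Let $M$ have corank $c$, and let $\frac12\le x\le1$ and $0<\rho\le\frac12$. Then:
\begin{itemize}
\item[(i)] $T_M(x,1)\le3^c\,T_M(x,0)$;
\item[(ii)] $\sum_{F\text{ cyclic}}T_{M^F}(x,1)\le9^c\,T_M(x,0)$;
\item[(iii)] $T_M(1-\frac\rho2,0)\le6^c\,T_M(1-\rho,0)$, provided that $M$ has no coloops.
\end{itemize}
\end{lem}

\begin{proof}
(i) We use induction on $n$. A coloop multiplies both sides by $x$. If $e$ is not a coloop and is parallel to no other element, add the inequalities for $M\setminus e$ and $M/e$. Suppose that $e$ is parallel to $e'$. Then $T_M(x,0)=T_{M\setminus e}(x,0)$ and
$$T_{M/e}(x,1)=T_{(M\setminus e)/e'}(x,1)\le x^{-1}T_{M\setminus e}(x,1).$$
Hence $T_M(x,1)\le3\,T_{M\setminus e}(x,1)$, and $M\setminus e$ has corank $c-1$.

(ii) For a cyclic flat $F$ we have $T_{M_F}(0,1)\ge1$. By (i) and \eqref{eq-KRS}, the sum is at most $3^c\,T_M(x,1)$. Apply (i) again.

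(iii) The dual $D$ is loopless. Let $S\subseteq E$ contain each element independently with probability $p$. Let $X(S)=T_{D|S}(1,0)$ if $S$ spans $D$, and let $X(S)=0$ otherwise. Then
$$p^c\,T_M(1-p,1)=\sum_{A\text{ spans }D}(-1)^{|A|-c}p^{|A|}=\mathbb E\,X(S).$$
By deletion and contraction, $X(S)$ is nondecreasing in $S$, so its mean is nondecreasing in $p$. This gives $T_M(1-\frac\rho2,1)\le2^c\,T_M(1-\rho,1)$. Combine this with $T_M(x,0)\le T_M(x,1)$ and (i).
\end{proof}

The next lemma isolates the analytic part of the argument.

\begin{lem}\label{lem-analytic}
For every $C\ge1$ there are $\delta>0$ and $r_0$ with the following property. Let $r\ge r_0$, let
$$f=\sum_{s\ge0}\sum_{a=0}^rw_{s,a}\,t^sz^{r-a}$$
be a polynomial, and put $W(x)=\sum_aw_{0,a}x^a$. Assume that:
\begin{itemize}
\item[(a)] $W\ne0$, and its coefficients are nonnegative and log-concave with no internal zeros;
\item[(b)] $\sum_a|w_{s,a}|x^a\le C^sW(x)$ for $s\ge1$ and $\frac12\le x\le1$;
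\item[(c)] $W(1-\frac\rho2)\le C\,W(1-\rho)$ for $0<\rho\le\frac12$.
\end{itemize}
Then $f_k^2>f_{k-1}f_{k+1}$ for $1\le k\le\delta r$.
\end{lem}

\begin{proof}
Implied constants depend only on $C$. Choose $L\ge1$ with $Ce^{-L/2}\le\frac12$. Since $1-\rho\le(1-\frac\rho2)e^{-\rho/2}$, conditions (b) and (c) give, for $0<\rho\le\frac12$,
\begin{align}
\sum_{a\le L/\rho}w_{0,a}&\ge\tfrac12W(1-\rho),\label{eq-mass}\\
\sum_a|w_{s,a}|\,a^i(1-\rho)^a&=O\big(C^s\rho^{-i}\,W(1-\rho)\big)\qquad(s\ge0,\ i=0,1,2).\label{eq-moment}
\end{align}

\emph{Large indices.} Let $4L\le k\le\delta r$ with $\delta$ small, and put $\rho=k/r$ and $V=W(1-\rho)$. Write $f_j=\binom rjG(j)$. Then
$$G(j)=\sum_{s,a}w_{s,a}\,\pi_s(j)\,u_a(j-s),\qquad
\pi_s(j)=\prod_{i=0}^{s-1}\frac{j-i}{r-j+i+1},\qquad u_a(j)=\frac{\binom{r-a}j}{\binom rj},$$
where only $s\le j$ contributes. For $0\le j\le k+1$ we have
$$0\le u_a(j)\le(1-j/r)^a\le e^{2|k-j|}(1-\rho)^a.$$
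A direct computation shows that
$$u_a(j)-u_a(j+1)=\frac{a\,u_a(j)}{r-j},\qquad
u_a(j-1)-2u_a(j)+u_a(j+1)=\frac{a(a-1)\,u_a(j-1)}{(r-j+1)(r-j)}.$$

Let $G_0$ be the part of $G$ with $s=0$. By \eqref{eq-moment}, its differences of order $i\le2$ around $k$ are $O(V/k^i)$. If $a\le L/\rho$, then
$$u_a(k)=\prod_{i<k}\Big(1-\frac a{r-i}\Big)\ge\Big(1-\frac{2L}k\Big)^k\ge e^{-4L}.$$
So $G_0(k)\ge\frac12e^{-4L}V$ by \eqref{eq-mass}.

For $|j-k|\le1$ and $s\le k+1$, each factor of $\pi_s(j)$ has absolute value at most $3\rho$, and changes by $O(1/r)$ when $j$ changes by one. Apply \eqref{eq-moment} and sum over $s\ge1$, which is possible for small $\delta$. We find that $G-G_0$ is $O(\rho V)$ at these $j$, and that its first differences are $O(V/r)$. Its second difference is then $O(V/r)$ as well.

Thus, for small $\delta$, the value $G(k)$ lies between two positive constant multiples of $V$, and
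$$G(k-1)G(k+1)\le G(k)^2\big(1+O(k^{-2})+O(r^{-1})\big).$$
On the other hand, $\binom rk^2\ge(1+\frac1k)\binom r{k-1}\binom r{k+1}$, and $r^{-1}\le\delta/k$. So there are $k_0$ and $\delta$, depending only on $C$, such that the claim holds for $k_0<k\le\delta r$.

\emph{Small indices.} Let $1\le k\le k_0$, and let $r$ be large. Put $h_j=w_{0,r-j}$ for $j\le r$, put $h_j=0$ for $j>r$, and let $m_i=\sum_jh_j\binom ji$. By (b),
\begin{equation}\label{eq-small}
f_i=m_i+O\big(r^{i-1}W(1)\big)\qquad(0\le i\le k_0+1).
\end{equation}
Taking $\rho=2L/r$ in \eqref{eq-mass} shows that $\sum_{j\ge r/2}h_j\ge\frac12e^{-4L}W(1)$. Hence $m_i$ lies between two positive constant multiples of $r^iW(1)$.

We compare $h$ with a geometric sequence, following the classical argument for moments of log-concave densities \cite{KPB}. Define $\theta\in(0,1)$ by $\theta/(1-\theta)=m_k/m_{k-1}$. Since $\sum_j\theta^j\binom ji=\theta^i/(1-\theta)^{i+1}$, there is $A>0$ such that $\gamma_j=A\theta^j$ satisfies
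$$\sum_j\gamma_j\binom j{k-1}=m_{k-1},\qquad\sum_j\gamma_j\binom jk=m_k,\qquad\sum_j\gamma_j\binom j{k+1}=\frac{m_k^2}{m_{k-1}}.$$
By (a), the indices with $h_j>\gamma_j$ form an interval in $[0,r]$. Let $\alpha$ and $\beta$ be its ends, with $\alpha=\beta=0$ if it is empty. The polynomial $\binom j{k-1}(j-\alpha)(j-\beta)$ in $j$ equals $k(k+1)\binom j{k+1}$ plus a linear combination of $\binom jk$ and $\binom j{k-1}$. Therefore
$$k(k+1)\Big(\frac{m_k^2}{m_{k-1}}-m_{k+1}\Big)=\sum_{j\ge0}(\gamma_j-h_j)\binom j{k-1}(j-\alpha)(j-\beta).$$
Every summand is nonnegative, and those with $j\ge2r$ add up to at least $r^2\theta^{2r}m_{k-1}$. Since $\theta/(1-\theta)$ is of order $r$, the number $\theta^{2r}$ is bounded away from zero. So $m_k^2-m_{k-1}m_{k+1}$ is at least a positive constant times $r^{2k}W(1)^2$. By \eqref{eq-small}, replacing $m$ by $f$ changes this expression by only $O(r^{2k-1}W(1)^2)$.
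\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-corank}]
We first bound the coefficients of $K_{M_F}$ for a nonempty cyclic flat $F$. Nullity increases strictly along a chain of cyclic flats, so at most $c^{|F|}$ chains end at $F$. By \eqref{eq-subset}, the absolute values of the coefficients of $\Phi_N$ add up to at most $3^{n_N}$, where $n_N$ is the number of elements of $N$. So each coefficient of $K_{M_F}$ has absolute value at most $(3c)^{|F|}$. If $t^s$ occurs in $K_{M_F}$, then $s\ge1$ and $|F|\le\rk F+c<2s+c$.

Write $T_{M^F}(x,y)=\sum_{i,j}t_{ij}(M^F)x^iy^j$. These coefficients are nonnegative. By \eqref{eq-K},
$$Q_M=\sum_{F\text{ cyclic}}K_{M_F}(t)\sum_{i,j}t_{ij}(M^F)\,(-t)^j\,z^{\,r-\rk F-i}.$$
This has the form required in Lemma \ref{lem-analytic}, with $W(x)=T_M(x,0)$. Condition (a) is the theorem of Ardila, Denham and Huh. Condition (c) is Lemma \ref{lem-tutte}(iii). For (b), Lemma \ref{lem-tutte}(ii) gives
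$$\sum_a|w_{s,a}|x^a\le(3c)^{2s+c}\sum_{F\text{ cyclic}}T_{M^F}(x,1)\le(3c)^{2s+c}\,9^c\,W(x).$$
So the lemma applies with a constant $C$ that depends only on $c$.

For $Y_M$, use the same expansion with $z^{\,r-\rk F}$ in place of $z^{\,r-\rk F-i}$. Now $W$ is the constant $T_M(1,0)$. Conditions (a) and (c) are trivial, and (b) follows from Lemma \ref{lem-tutte}(ii) at $x=1$.
\end{proof}

\subsection{Matroids with long series classes}

Fix $\varepsilon>0$, and let $M$ be as in Theorem \ref{thm-series}, with $n$ large. In this subsection implied constants depend only on $\varepsilon$. We write $a\lesssim b$ if $|a|\le b\,(\log n)^{O(1)}$.

The series classes of $M$ are the parallel classes of its dual $D$. There are at most $1/\varepsilon$ of them, so $c\le1/\varepsilon$. Each component of $M$ satisfies the same hypothesis and has at least $\varepsilon n$ elements. Products of nonnegative log-concave polynomials with no internal zeros again have these properties. We may therefore assume that $M$ is connected.

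Theorem \ref{thm-corank} covers the indices $k\le\delta r$, with $\delta$ depending only on $\varepsilon$. Fix $k$ with $\delta r<k\le r/2$, and put
$$\rho=\frac k{n-k},\qquad b=\binom nk.$$
Then $\rho\le1$, and $\rho$ is bounded away from zero. We call $k$ \emph{central} if $k>n/2-\sqrt n\log n$. In that case $1-\rho\lesssim n^{-1/2}$.

A \emph{piece} is a minor $N=(M_G)^F$, where $F\subsetneq G$ are cyclic flats. Let it have $n_N$ elements and corank $c_N\ge1$. Cyclic flats are unions of series classes. So $n_N\ge\varepsilon n$, and the dual $N^*$ is loopless with at most $1/\varepsilon$ parallel classes, each of size at least $\varepsilon n$. For a Laurent polynomial $f$ attached to $N$, put
$$\|f\|=(1+\rho)^{-n_N}\sum_i|f_i|\rho^i,\qquad\|f\|_\infty=(1+\rho)^{-n_N}\max_i|f_i|\rho^i.$$
If $f$ is attached to $N_F$ and $g$ to $N^F$, then $fg$ is attached to $N$, and we have $\|fg\|\le\|f\|\,\|g\|$ and $\|fg\|_\infty\le\|f\|_\infty\|g\|$. Telescoping the sequence $f_i\rho^i$ gives
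\begin{equation}\label{eq-sup}
\|f\|_\infty\le\|(1-t)f\|+(1-\rho)\|f\|.
\end{equation}
By Stirling's formula, $(1+\rho)^n\rho^{-k}=O(\sqrt n\,b)$. So for $f$ attached to $M$,
\begin{equation}\label{eq-coef}
f_j=O\big(\sqrt n\,b\,\|f\|_\infty\big)\qquad(|j-k|\le1).
\end{equation}

Proposition \ref{prop-factor} and \eqref{eq-dual} give
\begin{equation}\label{eq-split}
Q_N+\Lambda_N=B_N+\Theta_N,
\end{equation}
where
\begin{align*}
B_N&=(-t)^{-c_N}z^{n_N}\chi_{N^*}(t),\\
\Theta_N&=(-t)^{-c_N}\sum_{\emptyset\ne G\in L(N^*)}z^{\,n_N-|G|}\chi_{(N^*)^G}(t)-\sum_F\Lambda_{N_F}Q_{N^F}.
\end{align*}
Here $F$ runs over the proper nonempty cyclic flats of $N$. Both sums have boundedly many terms, and only finitely many characteristic polynomials can occur. Since $|G|\ge\varepsilon n$, the first sum has exponentially small norm.

If $\iota_i$ is the number of independent sets of size $i$ in $N^*$, then \eqref{eq-subset} and Proposition \ref{prop-factor} also give
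\begin{equation}\label{eq-Y}
\Psi_N=\sum_{i=0}^{c_N}(-1)^i\,\iota_{c_N-i}\,z^{\rk N+i},\qquad
Y_N=\Psi_N-\sum_{F\ne\emptyset\text{ cyclic}}\Lambda_{N_F}Y_{N^F}.
\end{equation}

\begin{lem}\label{lem-norms}
For every piece $N$ the following hold.
\begin{itemize}
\item[(i)] $\|Q_N\|=O(1)$, $\|\Lambda_N\|=O(1)$ and $\|Y_N\|=O(n^{c_N})$.
\item[(ii)] If $k$ is not central, then $\|\Lambda_N\|$ and $\|\Theta_N\|$ are $O(n^{-A})$ for every fixed $A$.
\item[(iii)] If $k$ is central, then
\begin{align*}
\|(1-t)^jB_N\|&\lesssim n^{-(j+1)/2},&\|(1-t)^j\Theta_N\|&\lesssim n^{-(j+2)/2}&&(0\le j\le3),\\
\|(1-t)^jQ_N\|&\lesssim n^{-(j+1)/2},&\|(1-t)^j\Lambda_N\|&\lesssim n^{-(j+1)/2}&&(0\le j\le2).
\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
(i) The polynomials $Q_N$ and $\Lambda_N$ have disjoint supports, so each has norm at most $\|B_N+\Theta_N\|$. The bounds now follow from \eqref{eq-split} and \eqref{eq-Y} by induction on $c_N$.

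(ii) The proof of (i) also works with $\rho=1$. So the absolute values of the coefficients of $\Lambda_N$ add up to $O(2^{n_N})$. All its terms have degree greater than $(n_N-c_N)/2$, whence
$$\|\Lambda_N\|=O\Big(\Big(\frac{2\sqrt\rho}{1+\rho}\Big)^{n_N}\Big).$$
Now $4\rho/(1+\rho)^2=1-(1-2k/n)^2\le1-4(\log n)^2/n$. Thus $\|\Lambda_N\|=O(e^{-2\varepsilon(\log n)^2})$. The bound for $\Theta_N$ follows from this and (i).

(iii) Let $m$ be of order $n$, and let $p_i=\binom mi\rho^i(1+\rho)^{-m}$. This is a unimodal probability distribution with maximum $O(n^{-1/2})$, so
$$\sum_i|p_i-\rho p_{i-1}|\le(1-\rho)+2\max_ip_i\lesssim n^{-1/2}.$$
The left side is the norm of $(1-t)z^m$, normalized by $(1+\rho)^m$. Since $1-t$ divides $\chi_{N^*}$, splitting $z^{n_N}$ into four nearly equal powers gives the bounds for $B_N$.

For the other bounds we use induction on $c_N$. In each product $(1-t)^j\Lambda_{N_F}Q_{N^F}$, give at most two of the factors $1-t$ to $\Lambda_{N_F}$ and at most two to $Q_{N^F}$. This yields the bounds for $\Theta_N$. By \eqref{eq-sup} we then have $\|\Theta_N\|_\infty\lesssim n^{-3/2}$.

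The coefficient of $t^i$ in $(1-t)z^m$ is $\binom{m+1}i\frac{m+1-2i}{m+1}$, which is $O(2^mm^{-3/2})$ when $i-m/2$ is bounded. Also $2\sqrt\rho\le1+\rho$. Hence every coefficient of $B_N+\Theta_N$ with index $i$ within distance $2$ of $\frac12\rk N$ is $\lesssim n^{-3/2}(1+\rho)^{n_N}\rho^{-i}$.

Let $j\le2$. Below degree $\frac12\rk N$, the polynomial $(1-t)^jQ_N$ agrees with $(1-t)^j(B_N+\Theta_N)$. It has at most two further coefficients, and these are bounded combinations of the coefficients just estimated. This proves the bounds for $Q_N$. Those for $\Lambda_N$ follow from \eqref{eq-split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-series}]
We prove strict inequalities, for $Q_M$ when $k+1<r/2$ and for $Y_M$ when $k\le r/2$. This is enough, because $\deg Q_M<r/2$ and $Y_M$ is palindromic. Indeed, the coefficients are nonnegative by \cite{BHMPW}, so the strict inequalities also exclude internal zeros.

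\emph{The main term of $Q_M$.} For $j<r/2$, the coefficient $q_j$ is the coefficient of $t^j$ in $B_M+\Theta_M$. Write
$$p(t)=(-1)^c\chi_D(t)=T_D(1-t,0)=\sum_ia_it^i.$$
As a polynomial in $1-t$, it has nonnegative coefficients and no constant term. Its linear coefficient is the beta invariant $\beta$ of $D$, and $\beta\ge1$ because $D$ is connected \cite{Cra}. We have
$$(B_M)_j=\binom n{j+c}\,\Gamma_n\Big(\frac{j+c}n\Big),\qquad
\Gamma_n(u)=\sum_ia_i\prod_{s=0}^{i-1}\frac{u-s/n}{1-u+(s+1)/n}.$$
On $[0,\frac23]$, the function $\Gamma_n$ and its first two derivatives are within $O(1/n)$ of $\Gamma(u)=p(\frac u{1-u})$ and its derivatives. Moreover,
$$\Gamma(u)\ge1-2u\ \text{ on }[0,\tfrac12],\qquad\Gamma(\tfrac12)=0,\qquad\Gamma'(\tfrac12)=-4\beta.$$
For $|j-k|\le1$, put $g_j=\Gamma_n(\frac{j+c}n)$. Note that $\binom n{j+c}$ is of order $b$.

\emph{Noncentral indices for $Q_M$.} Here $\Gamma_n\ge n^{-1/2}$ on the relevant interval. By Lemma \ref{lem-norms}(ii) and \eqref{eq-coef},
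$$q_j=\binom n{j+c}\,g_j\,\big(1+O(n^{-2})\big)\qquad(|j-k|\le1).$$
The second difference of $\log\binom n{j+c}$ is at most $-1/n$. Since $(\log\Gamma_n)''\le\Gamma_n''/\Gamma_n$, the second difference of $\log g_j$ is at most $O(n^{-3/2})$. Hence $q_k^2>q_{k-1}q_{k+1}$.

\emph{Central indices for $Q_M$.} For any sequence $f$, put
$$\mathcal T(f)=f_k^2-f_{k-1}f_{k+1}=(f_k-f_{k-1})(f_{k+1}-f_k)-f_k(f_{k+1}-2f_k+f_{k-1}).$$
Since $(k+c)/n=\frac12+o(1)$, the second expression gives $\mathcal T(g)=(16\beta^2+o(1))\,n^{-2}$. Let
$$\kappa=\binom n{k+c-1}\binom n{k+c+1}\Big/\binom n{k+c}^2,$$
so that $\frac12\le\kappa\le1$. Then
$$\mathcal T(B_M)=\binom n{k+c}^2\big(\kappa\,\mathcal T(g)+(1-\kappa)g_k^2\big),$$
which is at least a positive constant times $b^2n^{-2}$.

Let $0\le j\le2$. By Lemma \ref{lem-norms}(iii), \eqref{eq-sup} and \eqref{eq-coef}, the differences of order $j$ around $k$ are $\lesssim b\,n^{-(j+1)/2}$ for $B_M$, and $\lesssim b\,n^{-(j+2)/2}$ for $\Theta_M$. The second expression for $\mathcal T$ now shows that
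$$\mathcal T(B_M+\Theta_M)-\mathcal T(B_M)\lesssim b^2n^{-5/2}.$$
So $\mathcal T(Q_M)>0$ for large $n$.

\emph{The polynomial $Y_M$.} In \eqref{eq-Y} for $N=M$, we have $\iota_c\ge(\varepsilon n)^c$ and $\iota_{c-i}\le n^{c-i}$. Also
$$\binom{r+i}j\Big/\binom rj=\prod_{s=1}^i\frac{r+s}{r+s-j}.$$
For $j\le r/2+1$ this ratio is bounded, and its first differences in $j$ are $O(1/n)$. Hence
$$(\Psi_M)_j=\iota_c\binom rj(1+e_j),\qquad e_j=O(n^{-1}),\qquad e_{j+1}-e_j=O(n^{-2}).$$

Next we claim that $\|Y_M-\Psi_M\|_\infty\lesssim n^{c-2}$. For noncentral $k$ this follows from \eqref{eq-Y} and Lemma \ref{lem-norms}(i),(ii). For central $k$ and a nonempty cyclic flat $F$, we have $\|\Lambda_{M_F}\|_\infty\lesssim n^{-1}$ by Lemma \ref{lem-norms}(iii) and \eqref{eq-sup}. We also have $\|Y_{M^F}\|=O(n^{c-1})$. This proves the claim.

Since $\binom rj$ is of order $b$, it follows from \eqref{eq-coef} that
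$$y_j=\iota_c\binom rj(1+e_j)\big(1+o(n^{-1})\big)\qquad(|j-k|\le1).$$
The second difference of $\log\binom rj$ is at most $-1/n$. Therefore $y_k^2>y_{k-1}y_{k+1}$, which completes the proof.
\end{proof}

\section{Open problems}\label{sec-4}

By Theorem \ref{thm-corank}, in any infinite family of coloop-free counterexamples to $q_1^2\ge q_0q_2$ the corank must tend to infinity. The same is true of the inequalities for $Y_M$ at any fixed index. Corollary \ref{cor-girth} shows that, for matroids without short circuits, these are questions about the Tutte polynomial alone.

\begin{prob}
Are the coefficients of $\Phi_M(t)$ and of $\Psi_M(t)$ log-concave in degrees below half the length of a shortest circuit of $M$?
\end{prob}

Theorem \ref{thm-series} shows that every graph has a subdivision that satisfies the conjecture of Gao and Xie. Our estimates do not reach graphs whose cycle rank is comparable to their number of vertices.

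\begin{prob}
Is $Q_M(t)$ log-concave for every graphic matroid?
\end{prob}

Finally, the constant $\delta$ produced by the proof of Theorem \ref{thm-corank} is very small.

\begin{prob}
For fixed corank, can any $\delta<\frac12$ be used in Theorem \ref{thm-corank} for connected matroids?
\end{prob}

\end{document}
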